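\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\t{\mathfrak{t}}

\begin{document}

\title{The Goldin--Tolman formula by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Tolman expressed the restrictions of canonical classes on a
Hamiltonian torus manifold with isolated fixed points as sums over paths.
We give a short proof of their formula in its full generality. After we pass
to circles in the torus, the formula comes down to the fact that a surjection
between vector spaces of equal finite dimension is injective. The required
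bound on the dimension comes from the Gysin sequence and the ordinary weak
Morse inequalities. Localization, equivariant Morse theory, and Kirwan's basis
theorem are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:introduction}

Let $(M,\omega)$ be a compact symplectic manifold on which a compact torus $T$
acts with finite fixed set $M^T$ and moment map $\Phi\colon M\to\t^*$. Here
$\t$ is the Lie algebra of $T$, and $\ell\subset\t$ will denote its lattice.
Our sign convention is $\iota_{X_\xi}\omega=-d\Phi^\xi$, where $X_\xi$ is the
vector field of $\xi\in\t$ and $\Phi^\xi=\langle\Phi,\xi\rangle$.

Call $\xi$ {\bf generic} if it is annihilated by no weight at any fixed point.
In that case $\Psi=\Phi^\xi$ is an invariant Morse function whose critical
points are the fixed points. Its index at $p$ is $2\lambda(p)$, where
$\lambda(p)$ counts the weights $\eta$ of $T_pM$ with
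$\langle\eta,\xi\rangle>0$. We write $\Lambda_p^-$ for the product of those
weights. The restriction of a class $\alpha\in H_T^*(M;\R)$ to a fixed point
$q$ is a polynomial on $\t$, denoted $\alpha(q)$.

\begin{definition}[\cite{GT}]\label{de:canonical}
A {\bf canonical class} at $p\in M^T$ is a class
$\alpha_p\in H_T^{2\lambda(p)}(M;\Q)$ such that $\alpha_p(p)=\Lambda_p^-$, and
$\alpha_p(q)=0$ at every other fixed point $q$ with
$\lambda(q)\leq\lambda(p)$.
\end{definition}

On a flag manifold these are the equivariant Schubert classes. A {\bf path}
from $p$ to $q$ in a directed graph is a sequence ${\bf r}=(r_0,\dots,r_k)$ of
vertices with $r_0=p$ and $r_k=q$ in which every $(r_{i-1},r_i)$ is an edge.
Its {\bf length} $|{\bf r}|=k$ may be zero. We will prove the main theorem of
Goldin and Tolman, \cite[Theorem 1.2]{GT}.

\begin{theorem}[Goldin--Tolman]\label{th:path}
Let $(M,\omega,\Phi)$ be as above, and let $\Psi=\Phi^\xi$ with $\xi$ generic.
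Suppose that every fixed point $p$ has a canonical class $\alpha_p$. Make $M^T$
into a directed graph with edges
$$
E=\{(r,r')\mid \lambda(r')=\lambda(r)+1 \text{ and } \alpha_r(r')\neq0\},
$$
and write $\Sigma_p^q$ for its set of paths from $p$ to $q$. Then for all
$p,q\in M^T$,
\begin{equation}\label{eq:path}
\alpha_p(q)=\Lambda_q^-\sum_{{\bf r}\in\Sigma_p^q}\ \prod_{i=1}^{|{\bf r}|}
\frac{\Phi(r_i)-\Phi(r_{i-1})}{\Phi(q)-\Phi(r_{i-1})}\cdot
\frac{\alpha_{r_{i-1}}(r_i)}{\Lambda_{r_i}^-}.
\end{equation}
In particular, none of the denominators is the zero polynomial.
\end{theorem}

Related path formulas are due to Guillemin and Zara \cite{GZ} for GKM spaces
and to Knutson \cite{Kn} in the algebraic category. The original proof of
\eqref{eq:path} constructs dual canonical classes and establishes formulas for
both families in a simultaneous induction, using the localization formula and a
partial fraction identity.

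The simplest earlier proof that we know is that of Sabatini and Tolman
\cite[\S3]{ST}. They multiply $\alpha_p$ by a class of degree two, expand the
product in canonical classes, and iterate the resulting Chevalley-type
recursion. (For recursions of this kind in Schubert calculus, see
\cite{MS,KT}.) Their calculation is brief, but it rests on the following
results, collected in \cite[\S1]{ST} and \cite[\S2]{GT}.
\begin{enumerate}
\item Kirwan's theorem \cite{Ki} provides an auxiliary basis of $H_T^*(M)$
over $H^*(BT)$. It is proved by equivariant Morse theory, using the Thom
isomorphism and the Euler classes of the negative normal bundles.
\item Hence a class that vanishes below $q$ is divisible by $\Lambda_q^-$
at $q$.
\item Hence $\alpha_p$ vanishes at the other fixed points on or below the
level of $p$.
\item Hence the canonical classes are themselves a basis.
\item Hence a class that vanishes at the points of small index is a
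combination of canonical classes of large index.
\end{enumerate}

We keep the recursion, which we take from \cite{ST}, and replace this whole
chain by one dimension count, Lemma~\ref{le:count}. The point is that the
theorem already {\em assumes} the existence of many classes. Over a circle in
$T$, they fill all the room that the Morse inequalities allow, so no other
classes have to be constructed. The conclusion of Lemma~\ref{le:count} is
familiar as a consequence of Kirwan's theorem; compare
\cite[Corollary 2.6]{GT}, \cite[Lemma 1.13]{MT}, and \cite{CK}. Restricting to
circles and bounding equivariant cohomology by Betti numbers are also standard
devices. Our contribution is the observation that these two devices suffice for
Theorem~\ref{th:path}.

The complete proof occupies Sections~\ref{se:canonical} and~\ref{se:proof}, and
it uses no result of \cite{GT} or \cite{ST}. We do not revisit the separate
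question of when canonical classes exist, which is treated for GKM spaces in
\cite[Theorem 1.6]{GT}.

\section{Canonical classes}\label{se:canonical}

In this section we show that canonical classes force a vanishing property on
all other classes. Cohomology has real coefficients, $b_i$ denotes the $i$th
Betti number, and $H^*(BS^1)=\R[u]$ with $\deg u=2$. We need two textbook
facts.

\begin{itemize}
\item {\bf The weak Morse inequalities} \cite[\S\S3, 5]{Mi}. If $f$ is a Morse
function on a closed manifold and $N=\{f\leq c\}$ for a regular value $c$, then
$b_i(N)$ is at most the number of critical points of index $i$ in $N$.
\item {\bf The Gysin sequence} \cite[\S12]{MiS}. If $S^1$ acts on $N$, the
circle bundle $N\times ES^1\to N\times_{S^1}ES^1$ gives exact sequences
$$
H^{2j-2}_{S^1}(N)\xrightarrow{\ u\ }H^{2j}_{S^1}(N)\longrightarrow H^{2j}(N).
$$
\end{itemize}

Assume the hypotheses of Theorem~\ref{th:path}, and assume for now that
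$\xi\in\ell$. Then $S^1=\R/\Z$ acts on $M$ through $t\mapsto\exp(t\xi)$. A class
$\beta\in H^{2k}_{S^1}(M)$ restricts at $r\in M^T$ to $\beta[r]\,u^k$ for a real
number $\beta[r]$, its {\bf value} at $r$. Values are multiplicative, and
$u[r]=1$. Let $a_p\in H^{2\lambda(p)}_{S^1}(M)$ be the image of $\alpha_p$. Then
$a_p[r]$ is the polynomial $\alpha_p(r)$ evaluated at $\xi$, and so
\begin{equation}\label{eq:triangular}
a_p[p]=\Lambda_p^-(\xi)\neq0,\qquad
a_p[r]=0\quad\text{if } r\neq p \text{ and } \lambda(r)\leq\lambda(p).
\end{equation}

\begin{lemma}\label{le:count}
Given $q\in M^T$ and $k\geq0$, let
$$
P=\{r\in M^T\mid \lambda(r)\leq k,\text{ and either } r=q \text{ or }
\Psi(r)<\Psi(q)\}.
$$
If $\beta\in H^{2k}_{S^1}(M)$ has value zero at every point of $P$, then
$\beta[q]=0$.
\end{lemma}

\begin{proof}
Take an invariant smooth function $\rho$ that equals $1$ near $q$ and $0$ near
the other fixed points. For small $\epsilon>0$, the function
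$f=\Psi-2\epsilon\rho$ has the same critical points and indices as $\Psi$, and
$\Psi(q)-\epsilon$ is a regular value of $f$. The critical points in the
invariant set $N=\{f\leq\Psi(q)-\epsilon\}$ are $q$ and those $r$ with
$\Psi(r)<\Psi(q)$. The Gysin sequences for $j=0,\dots,k$ and the Morse
inequalities give
$$
\dim H^{2k}_{S^1}(N)\ \leq\ b_0(N)+b_2(N)+\dots+b_{2k}(N)\ \leq\ |P|.
$$

Now consider the map $H^{2k}_{S^1}(N)\to\R^P$ that records the values on $P$.
It is surjective: if $P$ is ordered by index, then by \eqref{eq:triangular} the
values of the classes $u^{k-\lambda(r)}a_r$, for $r\in P$, form a triangular
matrix with nonzero diagonal. By the dimension bound, the map is therefore
injective. Hence $\beta|_N=0$. Since $q\in N$, we get $\beta[q]=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:path}}\label{se:proof}

We first reduce to a circle. Let $C$ be the set of $\zeta\in\t$ at which each
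weight has the same sign as at $\xi$, and at which $\alpha_r(r')$ is nonzero for
every $(r,r')\in E$. This is a nonempty open cone. Replacing $\xi$ by a point of
$C$ does not change $\lambda$, $\Lambda^-$, the canonical classes, or $E$. A
homogeneous polynomial that vanishes on $C\cap\ell$ vanishes at all rational
points of $C$, and so is zero. It is therefore enough to show that, at each
point of $C\cap\ell$, the denominators in \eqref{eq:path} are nonzero and the
two sides agree. So we may assume that $\xi\in C\cap\ell$ and evaluate
\eqref{eq:path} at $\xi$. This turns $\Phi$ into $\Psi$, and $\alpha_p(q)$ into
$a_p[q]$.

Next we apply Lemma~\ref{le:count} twice. Taking $\beta=a_p$ and $k=\lambda(p)$
gives
\begin{equation}\label{eq:below}
a_p[q]=0\quad\text{if } p\neq q \text{ and } \Psi(p)\geq\Psi(q).
\end{equation}
Indeed, in this case $p\notin P$, so $a_p$ vanishes on $P$ by
\eqref{eq:triangular}. Since $a_r[r']\neq0$ for $(r,r')\in E$, it follows that
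$\Psi$ strictly increases along edges. Thus the denominators in
\eqref{eq:path} are nonzero at $\xi$.

For the second application, let $w=[\omega+u\Psi]\in H^2_{S^1}(M)$ be the
equivariant symplectic class \cite{AB}, whose values are $w[r]=\Psi(r)$. For
$(p,r)\in E$, define the real number
$$
c(p,r)=\bigl(\Psi(r)-\Psi(p)\bigr)\frac{a_p[r]}{a_r[r]},
$$
and set
$$
\beta=\bigl(w-\Psi(p)u\bigr)a_p-\sum_{r\,:\,(p,r)\in E}c(p,r)\,a_r
\ \in\ H^{2\lambda(p)+2}_{S^1}(M).
$$
Let $s$ be a fixed point with $\lambda(s)\leq\lambda(p)+1$. If $(p,s)\in E$,
then by \eqref{eq:triangular} only the summand $r=s$ survives at $s$, and it
cancels the first term. Otherwise every summand vanishes at $s$. So does the
first term, because either $s=p$ or $a_p[s]=0$. Thus $\beta[s]=0$ in all cases.
Lemma~\ref{le:count} with $k=\lambda(p)+1$ now gives $\beta[q]=0$ for every
fixed point $q$, that is,
\begin{equation}\label{eq:recursion}
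\bigl(\Psi(q)-\Psi(p)\bigr)\,a_p[q]=\sum_{r\,:\,(p,r)\in E}c(p,r)\,a_r[q].
\end{equation}

Finally, fix $q$, and let $S(p)$ be the right side of \eqref{eq:path} evaluated
at $\xi$. Suppose that $\Psi(p)\geq\Psi(q)$. Then there is no path of positive
length from $p$ to $q$, so $S(p)$ is $\Lambda_q^-(\xi)$ if $p=q$ and is $0$
otherwise. By \eqref{eq:triangular} and \eqref{eq:below}, this equals $a_p[q]$.
If instead $\Psi(p)<\Psi(q)$, then grouping the paths by their first edge gives
$$
S(p)=\sum_{r\,:\,(p,r)\in E}\frac{c(p,r)}{\Psi(q)-\Psi(p)}\,S(r).
$$
By \eqref{eq:recursion}, the numbers $a_p[q]$ obey the same recursion. Since
$\Psi(r)>\Psi(p)$ in every summand, descending induction on $\Psi(p)$ shows that
$S(p)=a_p[q]$ for all $p$. This proves Theorem~\ref{th:path}. \qed

\begin{remark}[{\bf Positivity}]
Let $(r,r')\in E$. We showed that the linear form $\Phi(r')-\Phi(r)$ is positive
on $C\cap\ell$. It is therefore nonzero and nonnegative on $\overline C$. The
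original vector $\xi$ lies in the interior of $\overline C$, so the form is
positive there too. This recovers \cite[Remark 1.3]{GT}: if $\alpha_r(r')$ is
positive at $\xi$ for every edge, then so is every summand of \eqref{eq:path}.
\end{remark}

\begin{remark}
The derivation of \eqref{eq:recursion} works for any $w\in H^2_{S^1}(M)$, with
$w[\,\cdot\,]$ in place of $\Psi$. So Lemma~\ref{le:count} also yields the more
general recursion of \cite[\S3]{ST}, in which the class of degree two may depend
on $p$.
\end{remark}

\section{An example}\label{se:example}

On projective space, the argument reduces to Newton interpolation. Consider the
standard torus action on $\CP^n$, with $\omega$ scaled so that the weights at the
fixed point $p_j$ are $\Phi(p_j)-\Phi(p_m)$ for $m\neq j$. Choose a generic
$\xi\in\ell$, and number the fixed points so that the numbers $t_j=\Psi(p_j)$
satisfy $t_0<\dots<t_n$. Then $\lambda(p_j)=j$, and
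$$
a_{p_i}[p_j]=g_i(t_j),\qquad\text{where } g_i(t)=\prod_{m<i}(t-t_m).
$$
For $k\leq n$, the classes $u^{k-i}w^i$ with $0\leq i\leq k$ form a basis of
$H^{2k}_{S^1}(\CP^n)$, so the values of a class are given by a polynomial in $t$
of degree at most $k$. For $q=p_j$ with $j>k$, Lemma~\ref{le:count} says that
such a polynomial vanishes at $t_j$ if it has the $k+1$ roots $t_0,\dots,t_k$.
The edges are the pairs $(p_i,p_{i+1})$, each with $c(p_i,p_{i+1})=1$, and
\eqref{eq:recursion} is the identity $(t-t_i)g_i(t)=g_{i+1}(t)$. For $i\leq j$,
the single path from $p_i$ to $p_j$ contributes
$$
g_j(t_j)\prod_{m=i}^{j-1}\frac{1}{t_j-t_m}=g_i(t_j),
$$
as \eqref{eq:path} asserts.

\begin{thebibliography}{MiS}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant
cohomology}, Topology {\bf 23} (1984), 1--28.

\bibitem[CK]{CK} Y. Cho and M. K. Kim, \emph{Hamiltonian circle action with
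self-indexing moment map}, arXiv:1312.6512.

\bibitem[GT]{GT} R. F. Goldin and S. Tolman, \emph{Towards generalizing Schubert
calculus in the symplectic category}, J. Symplectic Geom. {\bf 7} (2009),
449--473; arXiv:0904.1245.

\bibitem[GZ]{GZ} V. Guillemin and C. Zara, \emph{Combinatorial formulas for
products of Thom classes}, in Geometry, Mechanics, and Dynamics, Springer, 2002,
363--405.

\bibitem[Ki]{Ki} F. C. Kirwan, \emph{Cohomology of Quotients in Symplectic and
Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Kn]{Kn} A. Knutson, \emph{A compactly supported formula for equivariant
localization and simplicial complexes of Bia{\l}ynicki-Birula decompositions},
Pure Appl. Math. Q. {\bf 6} (2010), 501--544.

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{Puzzles and (equivariant)
cohomology of Grassmannians}, Duke Math. J. {\bf 119} (2003), 221--260.

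\bibitem[MT]{MT} D. McDuff and S. Tolman, \emph{Topological properties of
Hamiltonian circle actions}, Int. Math. Res. Pap. (2006); arXiv:math/0404338.

\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies
51, Princeton University Press, 1963.

\bibitem[MiS]{MiS} J. Milnor and J. Stasheff, \emph{Characteristic Classes},
Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[MS]{MS} A. I. Molev and B. E. Sagan, \emph{A Littlewood--Richardson
rule for factorial Schur functions}, Trans. Amer. Math. Soc. {\bf 351} (1999),
4429--4443.

\bibitem[ST]{ST} S. Sabatini and S. Tolman, \emph{New techniques for obtaining
Schubert-type formulas for Hamiltonian manifolds}, J. Symplectic Geom. {\bf 11}
(2013); arXiv:1004.4543.

\end{thebibliography}

\end{document}
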